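\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\LARGE On the phase transition in general order spline regression:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Theta(d,d_0,k)$ be the class of signals in $\R^n$ sampled from splines with degree $d$, smoothness $d_0$, free knots and at most $k$ pieces. Shen, Han and Han showed that, under Gaussian noise, the minimax rate over this class is $k\log\log(16n/k)$ for $2\le k\le k_0$ and $k\log(en/k)$ for $k>k_0$, where $k_0=\floor{(d+1)/(d-d_0)}+1$. We give a short, self-contained proof of this theorem and of the accompanying oracle inequality. The boundary $k_0$ comes from Rolle's theorem: a spline with at most $k_0$ pieces cannot form an isolated spike. Both upper bounds then follow from one union bound, applied at two resolutions. The same argument covers $d$-monotone splines, for which we also prove a matching lower bound in every degree.
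\end{abstract}

\section{Introduction}

\subsection{Overview}

Suppose that we observe
\begin{equation}\label{eq:model}
Y=\theta_0+\eps\in\R^n,\qquad \eps\sim N(0,\sigma^2I_n),
\end{equation}
and wish to fit the unknown signal $\theta_0$ by a spline with free knots. Write $\Theta(d,d_0,k)$ for the signals sampled on a regular grid from a spline with at most $k$ pieces, degree $d$, and continuous derivatives up to order $d_0\in\{-1,\dots,d-1\}$ (see Section~\ref{sec:spline}). The main theorem of Shen, Han and Han \cite{SHH20} states that
\begin{equation}\label{eq:rate}
\inf_{\widetilde\theta}\sup_{\theta\in\Theta(d,d_0,k)}\E_\theta\|\widetilde\theta-\theta\|^2\asymp_d\sigma^2r_n(k),
\qquad
r_n(k)\equiv\begin{cases}k\log\log(16n/k),&2\le k\le k_0,\\ k\log(en/k),&k_0<k\le n,\end{cases}
\end{equation}
with transition boundary
\begin{equation}\label{eq:k0}
k_0\equiv\floor{\frac{d+1}{d-d_0}}+1 .
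\end{equation}
The rate is attained by the least squares estimator (LSE), which also satisfies an oracle inequality when the model is misspecified. The case $d=0$ of \eqref{eq:rate} is due to Gao, Han and Zhang \cite{GHZ20}, and the upper bound above the boundary is classical; cf.\ \cite{BM01}.

The difficult part is the upper bound for $k\le k_0$. The proof in \cite{SHH20}, which is the only one we know for general $d$, estimates every polynomial coefficient on every piece. It does so by an iterated cancellation of quadratic forms, an induction along the knots, and a case analysis on the lengths of the pieces. The estimates are then fed into a weighted law of the iterated logarithm.

The purpose of this paper is to replace that argument by two elementary steps.
\begin{itemize}
\item[(i)] \emph{A spline with at most $k_0$ pieces has no spikes.} Its square at the centre of any window is at most a constant times its mean square over the window (Lemma~\ref{lem:key}). The reason is that a spike forces one more large oscillation in each successive derivative, and $k_0$ pieces cannot accommodate them.
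\item[(ii)] \emph{Without spikes, knots need only be located up to a dyadic cell.} If it suffices to locate the knots among $M$ cells, a union bound gives the rate $k\log(eM/k)$ (Proposition~\ref{prop:width}). One can always take $M=n$, and (i) allows $M\asymp k\log(en/k)$. These are the two rates in \eqref{eq:rate}.
\end{itemize}
All values of $d_0$ and all configurations of knots are treated at once.

The second result of \cite{SHH20} is that the faster upper bound holds for all $k$ under a $d$-monotonicity constraint. Such splines have no spikes either, so step (ii) proves this result as well. We add a lower bound of the same order for every $d$, which answers a question left open in \cite[Remark 3.5]{SHH20}.

Sections~\ref{sec:spline} and~\ref{sec:shape} state the results and discuss their sources. The proof of \eqref{eq:rate} consists of Sections~\ref{sec:width} and~\ref{sec:proof} (upper bound) and Appendix~\ref{app:spline} (lower bound). Section~\ref{sec:proofshape} and Appendix~\ref{app:shape} are needed only for the shape-constrained class. No result of \cite{SHH20} is assumed.

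\subsection{Notation}

For integers $a,b$, put $[a;b]\equiv\{a,\dots,b\}$ and $(a;b]\equiv\{a+1,\dots,b\}$. An \emph{interval} is a set of this form, while $[a,b]$ and $(a,b]$ are sets of real numbers. For a vector $u$, put $\|u\|_J^2\equiv\sum_{i\in J}u_i^2$ and $\|u\|\equiv\|u\|_{[1;n]}$; for a function, $\|f\|_J^2\equiv\sum_{i\in J}f(i)^2$. We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and set $(x)_+^d\equiv x^d\mathbf 1_{x>0}$, also when $d=0$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line, and $\asymp_d$ means equality up to such constants. By scaling, we take $\sigma=1$ in all proofs.

\section{Splines of general order}\label{sec:spline}

We rescale the domain so that the design points are $1,\dots,n$. Fix $d\ge0$, $d_0\in[-1;d-1]$ and $n\ge d+1$. A function $f:(0,n]\to\R$ belongs to $\F(d,d_0,k)$ if there are integers $0=n_0<\dots<n_{k'}=n$, with $k'\le k$ and all gaps at least $d+1$, such that
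\begin{itemize}
\item $f$ is a polynomial of degree at most $d$ on each \emph{piece} $(n_{p-1},n_p]$;
\item $f^{(j)}$ is continuous for $0\le j\le d_0$.
\end{itemize}
Here and below, $f^{(j)}(x)$ is the derivative of the polynomial on the piece containing $x$. Let
\[
\Theta(d,d_0,k)\equiv\big\{(f(1),\dots,f(n)):f\in\F(d,d_0,k)\big\}.
\]
This is the class of \cite{SHH20}. It does not grow once $k\ge n$, so we assume $k\le n$, as is implicit there. An LSE over a closed set $\Theta$ is any measurable minimizer of $\|Y-\theta\|$ over $\theta\in\Theta$. The class $\Theta(d,d_0,k)$ is closed because it is a finite union of subspaces.

The next two statements are Theorem 2.1 and Proposition 2.2 of \cite{SHH20}. Together they give \eqref{eq:rate}.

\begin{theorem}\label{thm:upper}
Let $2\le k\le n$, and let $\widehat\theta$ be an LSE over $\Theta(d,d_0,k)$. For all $\theta_0\in\R^n$ and $\delta>0$,
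\[
\E_{\theta_0}\|\widehat\theta-\theta_0\|^2\le(1+\delta)\inf_{\theta\in\Theta(d,d_0,k)}\|\theta-\theta_0\|^2+C(1+\delta^{-1})\,\sigma^2r_n(k).
\]
\end{theorem}

\begin{proposition}\label{prop:lower}
If $n\ge32(d+1)^2$ and $2\le k\le n$, then every estimator $\widetilde\theta$ satisfies
\[
\sup_{\theta\in\Theta(d,d_0,k)}\E_\theta\|\widetilde\theta-\theta\|^2\ge c\,\sigma^2r_n(k).
\]
\end{proposition}

\begin{remark}
Counting sign changes of successive derivatives is a classical way to bound the number of zeros of a spline; see \cite{Mel74,dBS76}. Lemma~\ref{lem:key} is a quantitative version of that argument. Its conclusion is closely related to de Boor's knot-independent stability of the B-spline basis \cite{dB76}, which we do not use. The count that ends its proof is the degrees-of-freedom count by which \cite[Section 2]{SHH20} explains the value of $k_0$.
\end{remark}

\begin{remark}
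Dyadic blocks and martingale maximal inequalities were used for monotone signals in \cite{GHZ20}. They were used again, with a union bound over the blocks that contain knots, for $d$-monotone splines in \cite[Section 6]{SHH20}. Proposition~\ref{prop:width} adapts this idea so that no shape constraint is needed. The two families of signals behind Proposition~\ref{prop:lower} are essentially those of \cite[Appendix A]{SHH20}, and we include the argument for completeness.
\end{remark}

\section{Splines under a shape constraint}\label{sec:shape}

Let $\F^*(d,k)$ consist of those $f\in\F(d,d-1,k)$ for which the step function $f^{(d)}$ is non-decreasing, and let $\Theta^*(d,k)$ be the corresponding set of vectors. It is a finite union of polyhedral cones, hence closed. These \emph{$d$-monotone} splines are non-decreasing when $d=0$ and convex when $d=1$.

\begin{theorem}\label{thm:shape}
Let $2\le k\le n$, and let $\widehat\theta$ be an LSE over $\Theta^*(d,k)$. For all $\theta_0\in\R^n$ and $\delta>0$,
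\[
\E_{\theta_0}\|\widehat\theta-\theta_0\|^2\le(1+\delta)\inf_{\theta\in\Theta^*(d,k)}\|\theta-\theta_0\|^2+C(1+\delta^{-1})\,\sigma^2k\log\log(16n/k).
\]
If moreover $n\ge32(d+1)^2$, then every estimator $\widetilde\theta$ satisfies
\[
\sup_{\theta\in\Theta^*(d,k)}\E_\theta\|\widetilde\theta-\theta\|^2\ge c\,\sigma^2k\log\log(16n/k).
\]
\end{theorem}

\begin{remark}
The upper bound is that of \cite[Theorem 3.4]{SHH20}. The lower bound was proved for $d=0$ in \cite{GHZ20}. In \cite{SHH20} it is proved for $d=1$ and announced for $d=2$, while for larger $d$ the bound obtained there is $c\sigma^2\log\log(16n)$. Our proof of the upper bound compares a $d$-monotone function with its interpolating polynomials, which is a classical device; see \cite{Bul71}. For related consequences of an integral constraint on convex functions, see \cite{Gun16}.
\end{remark}

\section{A general bound on the complexity width}\label{sec:width}

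For $U\subset\R^n$, put
\[
W(U)\equiv\sup_{u\in U\setminus\{0\}}\frac{|\eps\cdot u|}{\|u\|}.
\]
As in \cite{SHH20}, we call $\E W(U)^2$ the complexity width. To bound it we need a standard equivalence of norms, which also appears as \cite[Lemma E.1]{SHH20}.

\begin{lemma}\label{lem:poly}
Let $P$ be a polynomial of degree at most $d$, let $J=(s;s+m]$ with $m\ge d+1$, and write $P(s+mt)=\sum_{\ell=0}^d\alpha_\ell t^\ell$. Then $\sum_\ell\alpha_\ell^2\le C\|P\|_J^2/m$. Consequently, $|J|\max_{i\in J}P(i)^2\le C\|P\|_J^2$ for intervals $J$ of any length.
\end{lemma}

\begin{proof}
The quadratic form $\alpha\mapsto\|P\|_J^2/m$ depends only on $m$ and $d$. It is positive definite because $m>d$. As $m\to\infty$, it converges to the positive definite form $\int_0^1(\sum_\ell\alpha_\ell t^\ell)^2\,dt$. Hence its least eigenvalue is bounded below uniformly in $m$. The last claim follows if $|J|>d$ and is trivial otherwise.
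\end{proof}

\begin{proposition}\label{prop:width}
Fix a partition of $[1;n]$ into at most $M$ intervals, called \emph{cells}. Let $1\le k\le M$ and $A\ge1$. Suppose that every $u\in U$ has the following properties:
\begin{itemize}
\item[\rm(a)] $[1;n]$ splits into at most $2k$ intervals on which $u$ is a polynomial of degree at most $d$;
\item[\rm(b)] each cell splits into at most $A$ intervals on which $u$ is monotone;
\item[\rm(c)] $\sum_B|B|\max_{i\in B}u_i^2\le A\|u\|^2$, where the sum is over the cells.
\end{itemize}
Then $\E W(U)^2\le C(d,A)\,k\log(eM/k)$.
\end{proposition}

\begin{proof}
In this proof, $C$ may also depend on $A$. For an interval $J=(a;b]$ and $i\in J$, put $S_i\equiv\eps_{a+1}+\dots+\eps_i$ and $Z_J\equiv|J|^{-1/2}\max_{i\in J}|S_i|$. Doob's $L^2$ maximal inequality, applied to the submartingale $\exp(S_i^2/(8|J|))$, gives
\begin{equation}\label{eq:doob}
\E e^{Z_J^2/4}\le4\,\E e^{S_b^2/(4|J|)}=4\sqrt2<6 .
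\end{equation}

Given $u\in U$, mark each cell that contains the right endpoint of one of the intervals in (a). The marked cells and the maximal runs of unmarked cells form a partition $\mathcal J$ of $[1;n]$ into at most $4k$ intervals. On each run, $u$ is a single polynomial. So (c) and Lemma~\ref{lem:poly} give
\[
\sum_{J\in\mathcal J}|J|\max_{i\in J}u_i^2\le C\|u\|^2 .
\]
Each $J=(a;b]\in\mathcal J$ splits into at most $A+d$ intervals on which $u$ is monotone. Summation by parts therefore gives
\[
\Big|\sum_{i\in J}u_i\eps_i\Big|=\Big|u_bS_b-\sum_{a<i<b}(u_{i+1}-u_i)S_i\Big|\le C\,|J|^{1/2}\max_{i\in J}|u_i|\cdot Z_J .
\]
By the Cauchy--Schwarz inequality, $W(U)^2\le C\max_{\mathcal J}\sum_{J\in\mathcal J}Z_J^2$. The maximum is over all partitions of $[1;n]$ into at most $4k$ runs of cells, and their number is at most
\[
\sum_{j\le4k}\binom{\floor M}{j}\le(M/k)^{4k}(1+k/M)^M\le e^k(M/k)^{4k}.
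\]
For a fixed partition, the variables $Z_J$ are independent. By Jensen's inequality and \eqref{eq:doob},
\[
\E\max_{\mathcal J}\sum_{J\in\mathcal J}Z_J^2\le4\log\sum_{\mathcal J}\prod_{J\in\mathcal J}\E e^{Z_J^2/4}\le4\log\big(e^k(6M/k)^{4k}\big)\le Ck\log(eM/k).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:proof}

\subsection{Outline}

After the usual reduction to a complexity width, it remains to choose the cells in Proposition~\ref{prop:width}. Single points always work. For $k\le k_0$ we use dyadic cells, and condition (c) then follows from the absence of spikes.

The case $d=1$, $d_0=0$, $k_0=3$ shows the mechanism. Suppose that a continuous broken line is small and nearly flat on one piece to the left of a point and on one piece to its right, but is large at the point itself. It must then rise steeply and fall steeply between these two pieces, which takes four pieces in total. For higher smoothness we repeat this observation on each derivative.

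\subsection{Reduction to the width}

Let $\widehat\theta$ be an LSE over a set $\Theta$, and fix $\theta^\circ\in\Theta$. Put $x\equiv\|\widehat\theta-\theta_0\|$, $y\equiv\|\theta^\circ-\theta_0\|$ and $W\equiv W(\Theta-\theta^\circ)$. The inequality $\|Y-\widehat\theta\|^2\le\|Y-\theta^\circ\|^2$ gives
\[
x^2-y^2\le2\,\eps\cdot(\widehat\theta-\theta^\circ)\le2W(x+y).
\]
Hence $x\le y+2W$, and
\begin{equation}\label{eq:reduction}
\E_{\theta_0}\|\widehat\theta-\theta_0\|^2\le(1+\delta)\|\theta^\circ-\theta_0\|^2+4(1+\delta^{-1})\,\E W(\Theta-\theta^\circ)^2 .
\end{equation}

\subsection{The key estimate}

\begin{lemma}\label{lem:key}
Let $f\in\F(d,d_0,k_0)$. For all integers $i$ and $h\ge0$ with $[i-h;i+h]\subset[1;n]$,
\begin{equation}\label{eq:nospike}
(h+1)f(i)^2\le C\|f\|_{[i-h;i+h]}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $2\le k_0\le d+2$. The claim is trivial for bounded $h$, so assume $h\ge k_0(d+1)$. Each of $[i-h;i-1]$ and $[i+1;i+h]$ then contains an interval of $m\ge h/k_0\ge d+1$ integers that lies in a single piece. Pick $a$ in the left interval and $b$ in the right one, and call the pieces containing $a$ and $b$ the \emph{anchors}.

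Put $F_j\equiv(2h)^jf^{(j)}$, and apply Lemma~\ref{lem:poly} to each of the two intervals. Since $2h/m\le2k_0$, and the variable $t$ of that lemma satisfies $|t|\le3k_0$ on $[a,b]$, there is $C_1=C_1(d)$ such that
\begin{equation}\label{eq:anchor}
|F_j(x)|\le K\equiv C_1h^{-1/2}\|f\|_{[i-h;i+h]}\quad\text{for all $j\in[0;d]$ and all $x\in[a,b]$ lying in an anchor.}
\end{equation}
It suffices to show that $|f(i)|\le(d+2)K$. Suppose not. We claim that for every $j\in[0;d_0+1]$,
\begin{quote}
there are points $a<x_0<\dots<x_j<b$ at which $F_j$ alternates in sign and exceeds $(d+2-j)K$ in absolute value.
\end{quote}
For $j=0$, take $x_0=i$. Assume the claim for some $j\le d_0$. Since $|F_j(a)|,|F_j(b)|\le K$, the $j+2$ increments of $F_j$ along $a,x_0,\dots,x_j,b$ alternate in sign and exceed $(d+1-j)K$ in absolute value. As $F_j$ is continuous, each increment equals $(2h)^{-1}\int F_{j+1}$ over a segment of length at most $2h$. That segment therefore has an interior point at which $F_{j+1}$ has the sign of the increment and at least its absolute value. These $j+2$ points prove the claim for $j+1$.

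Now take $j=d_0+1\le d$. By \eqref{eq:anchor}, none of the $d_0+2$ points lies in an anchor, so they all lie in the at most $k_0-2$ pieces strictly between the anchors. On each such piece, $F_{d_0+1}$ is a polynomial of degree less than $d-d_0$, so the piece contains at most $d-d_0$ of the points. Together with \eqref{eq:k0}, this yields
\[
d_0+2\le(k_0-2)(d-d_0)\le(d+1)-(d-d_0)=d_0+1,
\]
a contradiction.
\end{proof}

\subsection{Completion of the proof}

We first turn \eqref{eq:nospike} into condition (c).

\begin{lemma}\label{lem:cells}
Let $[1;n]$ be split into $k'\le k\le n$ intervals $I_p$. This partition can be refined into at most $3k\log(en/k)$ cells with the following property. If $A'>0$ and $u\in\R^n$ satisfy
\[
(h+1)u_i^2\le A'\|u\|_{[i-h;i+h]}^2\quad\text{whenever $[i-h;i+h]$ lies in one of the $I_p$},
\]
then $\sum_B|B|\max_{i\in B}u_i^2\le24A'\|u\|^2$.
\end{lemma}

\begin{proof}
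For $i\in I_p=(a;b]$, put $\rho(i)\equiv(i-a)\wedge(b+1-i)$, and call $\floor{\log_2\rho(i)}$ the \emph{level} of $i$. The cells are the maximal subintervals of $I_p$ of constant level. In each $I_p$ there are at most two cells of level $r$, each with at most $2^{r+1}$ points. By concavity, the total number of cells is at most
\[
\sum_p2(1+\log_2|I_p|)\le3k'\log(en/k')\le3k\log(en/k).
\]
Let $i$ lie in a cell $B\subset I_p$ of level $r$, and take $h=\floor{\rho(i)/2}$. Then $|B|\le4(h+1)$. The window $[i-h;i+h]$ lies in $I_p$, and its points have levels in $[r-1;r+1]$. Thus $|B|\max_{i\in B}u_i^2$ is at most $4A'$ times the sum of $u_j^2$ over the points $j\in I_p$ of these three levels. When we sum over $B$, each $j$ is counted at most six times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $\theta^\circ\in\Theta(d,d_0,k)$ and put $U\equiv\Theta(d,d_0,k)-\theta^\circ$. By \eqref{eq:reduction}, it suffices to show that $\E W(U)^2\le Cr_n(k)$. Every $u\in U$ satisfies condition (a) of Proposition~\ref{prop:width}.

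If $k>k_0$, take single points as cells. Then (b) and (c) hold with $A=1$, and $M=n$ gives the bound $Ck\log(en/k)$.

If $k\le k_0$, take the cells of Lemma~\ref{lem:cells}, where the $I_p$ are the sets of integers in the pieces of $\theta^\circ$. On $I_p$, any $u\in U$ agrees with $f-P_p$, where $f\in\F(d,d_0,k)$ and $P_p$ is a polynomial of degree at most $d$. The function $f-P_p$ again belongs to $\F(d,d_0,k_0)$. Hence each cell splits into at most $k_0(d+1)$ intervals of monotonicity, which is (b). Lemmas~\ref{lem:key} and~\ref{lem:cells} give (c). With $M=3k\log(en/k)$, we obtain
\begin{equation}\label{eq:loglog}
\E W(U)^2\le Ck\log\big(3e\log(en/k)\big)\le Ck\log\log(16n/k).\qedhere
\end{equation}
\end{proof}

\section{Proof of the upper bound in Theorem \ref{thm:shape}}\label{sec:proofshape}

Only the deterministic input changes.

\begin{lemma}\label{lem:shape}
Every $f\in\F^*(d,k)$ satisfies \eqref{eq:nospike}, with $C$ independent of $k$. Moreover, $[1;n]$ splits into at most $d+1$ intervals on which the sequence $(f(i))_i$ is monotone.
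\end{lemma}

\begin{proof}
The Hermite--Genocchi formula (see \cite{dB05}) states that, for distinct nodes, $d!$ times the divided difference $f[x_0,\dots,x_d]$ is the average of $f^{(d)}(\sum_\ell t_\ell x_\ell)$ over the simplex $\{t_\ell\ge0,\ \sum_\ell t_\ell=1\}$. Since $f^{(d)}$ is non-decreasing, all divided differences of order $d+1$ are non-negative. In particular, the $(d+1)$-st differences of $(f(i))_i$ have no sign change. Taking differences removes at most one sign change, so the first differences have at most $d$ sign changes. This proves the second claim.

For \eqref{eq:nospike}, we may assume that $q\equiv\floor{h/(2d+2)}\ge1$. From each of the intervals
\[
[i-2\ell q;\,i-(2\ell-1)q-1],\quad\ell\in[1;d+1],\qquad\text{and}\qquad[i+q+1;\,i+2q],
\]
pick a node that minimizes $|f|$ on it. At these $d+2$ nodes, $|f|\le K\equiv q^{-1/2}\|f\|_{[i-h;i+h]}$. The nodes are at least $q$ apart and within $h\le(4d+4)q$ of $i$. Let $Q$ be the polynomial of degree at most $d$ that interpolates $f$ at $d+1$ of them, say $x_0,\dots,x_d$. Lagrange's formula gives $|Q(i)|\le CK$, and
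\[
f(i)-Q(i)=f[x_0,\dots,x_d,i]\prod_{\ell=0}^d(i-x_\ell).
\]
The right side is non-negative if all the $x_\ell$ are to the left of $i$, and non-positive if exactly one is to the right. Both choices are available, so $|f(i)|\le CK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}, upper bound]
The class $\F^*(d,k)$ is preserved when a polynomial of degree at most $d$ is subtracted. We may therefore repeat the case $k\le k_0$ of the proof of Theorem~\ref{thm:upper} with $U=\Theta^*(d,k)-\theta^\circ$. Lemmas~\ref{lem:shape} and~\ref{lem:cells} give (b) and (c) with $A$ depending only on $d$. So \eqref{eq:loglog} holds for all $k\le n$, and \eqref{eq:reduction} completes the proof.
\end{proof}

\appendix

\section{Proofs of the lower bounds}

Throughout, $D\equiv d+1$ and $n\ge32D^2$. We use a standard product form of Fano's method.

\begin{lemma}\label{lem:fano}
Let $N\ge4$ and $\mu^2\equiv\frac12\log N$, and let $T_1,\dots,T_m\subset[1;n]$ be disjoint. For each $b$, let $v_{b,1},\dots,v_{b,N}$ be unit vectors supported on $T_b$, at mutual distances at least $\eta$. Suppose that, for some $\bar\theta\in\R^n$, the set $\Theta$ contains $\bar\theta+\mu\sum_bv_{b,j_b}$ for all $(j_b)\in[1;N]^m$. Then the minimax risk over $\Theta$ is at least $\eta^2m\log N/32$.
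\end{lemma}

\begin{proof}
Draw the $j_b$ independently and uniformly. Only the coordinates in $T_b$ carry information on $j_b$, so the mutual information satisfies $I(j_b;Y)\le\mu^2/2$. By Fano's inequality \cite[Section 2.10]{CT06}, any guess of $j_b$ is wrong with probability at least $1-(I(j_b;Y)+\log2)/\log N\ge1/4$. The guess whose signal is nearest to $\widetilde\theta$ on $T_b$ is wrong only if $\|\widetilde\theta-\theta\|_{T_b}\ge\mu\eta/2$. So each $T_b$ contributes at least $\mu^2\eta^2/16$ to the Bayes risk.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}\label{app:spline}

\paragraph{Below the boundary.}
For $L\in\{2D,4D,\dots,2^ND\}$, let $g_L$ be functions on the integers such that
\begin{equation}\label{eq:g}
g_L(x)=(x+L)_+^d\quad\text{for }x\le0,\qquad\sum_xg_L(x)^2\le CL^{2d+1}.
\end{equation}
If $L'<L$, then $g_{L'}$ vanishes on $(-L;-L/2]$, whereas $\|g_L\|_{(-L;-L/2]}^2=\sum_{t=1}^{L/2}t^{2d}\ge cL^{2d+1}$. So after normalization to unit length, the $g_L$ are at mutual distances at least $c$.

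Take $g_L(x)=(x+L)_+^d\mathbf 1_{x\le0}$ and $N=\floor{\log_2(n/D-1)}\ge4$. The positive multiples of the vectors $(g_L(i-n))_{i\in[1;n]}$ lie in $\Theta^*(d,2)$. Lemma~\ref{lem:fano} with $m=1$ and $\bar\theta=0$ gives
\begin{equation}\label{eq:two}
\inf_{\widetilde\theta}\sup_{\theta\in\Theta^*(d,2)}\E_\theta\|\widetilde\theta-\theta\|^2\ge c\log\log(16n).
\end{equation}
Since $\Theta^*(d,2)\subset\Theta(d,d_0,k)$ and $k_0\le d+2$, this settles the case $2\le k\le k_0$.

\paragraph{Above the boundary.}
Consider the functions that vanish outside $(D,k_0D]$ and are polynomials of degree at most $d$ between consecutive knots $D,2D,\dots,k_0D$. They have $(k_0-1)(d+1)$ coefficients, and continuity of the derivatives up to order $d_0$ imposes $k_0(d_0+1)$ homogeneous linear conditions. The difference is $k_0(d-d_0)-(d+1)>0$, so there is a non-zero solution $\psi$. Each piece contains $d+1$ integers, so $\psi$ does not vanish at all integers.

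Put $s\equiv k_0$, so that $s<k$, and define
\begin{equation}\label{eq:blocks}
m\equiv\floor{\frac{k-1}{s}}\wedge\floor{\frac n{32D^2}},\qquad w\equiv\floor{\frac nm},\qquad T_b\equiv((b-1)w;bw],\quad b\in[1;m].
\end{equation}
Then $ms+1\le k$, $m\ge ck$ and $w\ge32D^2\vee\floor{n/k}$. Each $T_b$ contains $N\equiv\floor{w/((k_0+1)D)}\ge4\vee(cn/k)$ disjoint translates of $(0;(k_0+1)D]$. Let $v_{b,1},\dots,v_{b,N}$ be the corresponding normalized translates of $\psi$, which are orthonormal. A linear combination of one translate from each $T_b$ has $mk_0+1\le k$ pieces, all of length at least $D$, so it lies in $\Theta(d,d_0,k)$. Lemma~\ref{lem:fano} gives the lower bound $cm\log N\ge ck\log(en/k)$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:shape}}\label{app:shape}

For $k\le d+2$, use \eqref{eq:two}. For $k>d+2$, use the blocks \eqref{eq:blocks} with $s\equiv d+2$. In each block we cut off a truncated power by means of $d+1$ fixed knots, and then restore $d$-monotonicity by adding a fixed spline.

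Let $\lambda_0,\dots,\lambda_d$ be the Lagrange basis polynomials for the nodes $0,D,\dots,dD$, and put
\[
g_L(x)\equiv(x+L)_+^d-\sum_{\ell=0}^d\lambda_\ell(-L)\,(x-\ell D)_+^d ,
\]
which is a multiple of a B-spline. Interpolation is exact for the polynomial $t\mapsto(x-t)^d$, so $g_L(x)=0$ for $x>dD$. Since $|\lambda_\ell(-L)|\le CL^d$, we have $|g_L|\le CL^d$ on $(-L,dD]$, and \eqref{eq:g} holds.

Let $N$ be the largest integer with $2^ND+D^2+D\le w$. Then $N\ge4\vee c\log(16n/k)$. Put $t_b\equiv bw-D^2$, and let $v_{b,j}$ be the normalization of the vector $(g_{2^jD}(i-t_b))_i$ for $j\in[1;N]$. These vectors are supported on $T_b$ and, by \eqref{eq:g}, are at mutual distances at least $c$. Finally, put
\[
\bar\theta_i\equiv R\sum_{b=1}^m\sum_{\ell=0}^d(i-t_b-\ell D)_+^d .
\]
A negative coefficient in $v_{b,j}$ can occur only at one of the fixed knots $t_b+\ell D$. So for $R$ large enough, every vector $\bar\theta+\mu\sum_bv_{b,j_b}$ is a non-negative combination of $m(d+2)\le k-1$ truncated powers $(i-\tau)_+^d$. Their knots $\tau$ are at distance at least $D$ from each other and from $0$ and $n$. All these vectors therefore lie in $\Theta^*(d,k)$, and Lemma~\ref{lem:fano} gives the lower bound $cm\log N\ge ck\log\log(16n/k)$. \qed

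\end{document}
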